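\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A short proof of Sharland's theorem]{Obstructions for cubic Thurston maps with two fixed critical points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sharland's theorem that every irreducible obstruction for a cubic Thurston map with two fixed critical points contains a Levy cycle. The main step is a pigeonhole argument: of the three lifts of an arc joining the two fixed critical points, one joins them again. The corresponding statement for matings follows. An appendix shows that each case in the proof occurs.
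\end{abstract}
\maketitle

\section{Introduction}

Thurston's theorem reduces the realisation of a postcritically finite branched covering by a rational map to the absence of certain systems of curves, called obstructions. The simplest of these are the Levy cycles, and the theorem is easiest to apply in families where every obstruction contains one.

Topological polynomials form such a family, by work of Berstein and Levy \cite{Levy,BFH}. So do bicritical maps, by work of Levy, Rees, Shishikura and Tan \cite{Levy,Tan:quadmat}. Cubic maps do not, as an example of Shishikura and Tan shows \cite{ShishTan}. Tan \cite{Tan:Newton} recovered the property for cubic maps with three fixed critical points, and Sharland \cite{Sharland1} showed that two are enough. His theorem covers the matings of cubic polynomials with a fixed critical point, which he studied further in \cite{Sharland2}.

The only earlier proof known to us is that of \cite{Sharland1}. It quotes the theorem for topological polynomials and the characterisation of removable Levy cycles from \cite{ShishTan}, and then examines a complementary disk of the obstruction whose preimage has a non-disk component. If this disk contains a fixed critical point, there are separate arguments for two, three and four critical values in the disk, and the first of these uses iterated preimages. If it does not, a further case analysis shows that no curve of the obstruction separates the fixed critical points.

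Here we ask at the outset whether some curve separates the fixed critical points. If one does, lifting a single arc settles the matter (Lemma~\ref{l:arc}), wherever the other critical values lie. This removes both case analyses. If none does, two brief arguments finish the proof. We quote no theorem about obstructions, and we use only plane topology and the Riemann--Hurwitz formula.

Those two arguments adapt known ideas. That of Section~\ref{s:quad}, where all lifts turn out to have degree one, comes from \cite{Tan:quadmat} and \cite{Sharland1}. That of Section~\ref{s:poly} is a form of the innermost disk argument used for polynomials and removable Levy cycles \cite{BFH,ShishTan}. Testing obstructions against lifted arcs is also a known method: see \cite{ShishTan}, \cite[Theorem 3.2]{PilgrimTan} and the extension to graphs in \cite{Park}. The last two results concern arcs or graphs which are invariant, at least up to isotopy, whereas our arc need not be isotopic to its lift. Finally, Sharland obtains the first assertion of Lemma~\ref{l:arc}, by other means, for the curves arising in his quadratic-like case.

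\subsection{Thurston's Theorem}

A \emph{Thurston map} is an orientation-preserving branched covering $F\colon\Sigma\to\Sigma$ of a topological $2$-sphere, of degree at least $2$, whose postcritical set
\[
 P=\{F^n(c) : c \text{ a critical point of } F,\ n\geq 1\}
\]
is finite. By a \emph{curve} we mean a simple closed curve in $\Sigma\setminus P$. Homotopies of curves take place in $\Sigma\setminus P$ unless we say otherwise. The components of the preimage of a curve $\gamma$ are again curves, which we call the \emph{lifts} of $\gamma$. The \emph{degree} of a lift is the degree with which it covers $\gamma$.

\begin{defn}
A \emph{multicurve} is a non-empty set $\Gamma=\{\gamma_1,\dots,\gamma_n\}$ of disjoint, pairwise non-homotopic curves, each with at least two points of $P$ on either side. Its matrix $F_\Gamma$ has as $(i,j)$ entry the sum of $1/\deg\gamma'$ over the lifts $\gamma'$ of $\gamma_j$ homotopic to $\gamma_i$. Let $\lambda(\Gamma)$ be the spectral radius of $F_\Gamma$. We call $\Gamma$ an \emph{obstruction} if $\lambda(\Gamma)\geq1$.
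\end{defn}

Obstructions are often required to be stable under lifting as well. We do not need this restriction. Thurston's theorem \cite{DH} states that a Thurston map with hyperbolic orbifold is equivalent to a rational map if and only if it has no obstruction. It plays no part in the proofs below.

\begin{defn}
A multicurve $\{\gamma_1,\dots,\gamma_n\}$ is a \emph{Levy cycle} if each $\gamma_i$ has a lift of degree $1$ homotopic to $\gamma_{i-1}$, with indices taken modulo $n$.
\end{defn}

\subsection{Background on branched coverings}

We regard a multicurve $\Gamma$ as a directed graph. For $\gamma,\delta\in\Gamma$, each lift of $\gamma$ homotopic to $\delta$ is an \emph{arrow} with source $\gamma$ and target $\delta$. The multicurve is \emph{irreducible} if $F_\Gamma$ is irreducible, that is, if a non-empty path of arrows leads from any curve of $\Gamma$ to any curve of $\Gamma$. In that case every curve is both a source and a target, and a non-empty subset of $\Gamma$ which no arrow leaves is all of $\Gamma$.

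\begin{lem}\label{l:graph}
An irreducible obstruction $\Gamma$ contains a Levy cycle if any one of the following holds.
\begin{enumerate}
 \item[(a)] Every arrow has degree $1$.
 \item[(b)] No two arrows have the same source.
 \item[(c)] No two arrows have the same target.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), take a shortest cycle of arrows. In cases (b) and (c) there are exactly $n=|\Gamma|$ arrows, so they form a single cycle. If their degrees are $d_1,\dots,d_n$, then $F_\Gamma^n=(d_1\cdots d_n)^{-1}I$. Since $\lambda(\Gamma)\geq1$, every $d_i$ equals $1$.
\end{proof}

We also recall the Riemann--Hurwitz formula. Let $D$ be an open disk bounded by a curve $\gamma$. A component $V$ of $F^{-1}(D)$ is bounded by $r\geq1$ lifts of $\gamma$, and is a disk exactly when $r=1$. The degree $k$ of $F\colon V\to D$ is the sum of the degrees of these lifts, so $k\geq r$. Counted with multiplicity, the number of critical points in $V$ is
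\begin{equation}\label{e:RH}
 k-\chi(V)=k+r-2 .
\end{equation}

\subsection{Statement of the Main Theorems}

Both statements are due to Sharland \cite{Sharland1}.

\begin{mthm}\label{mthm}
Every irreducible obstruction for a cubic Thurston map with two fixed critical points contains a Levy cycle.
\end{mthm}

\begin{rem}
The map may have further fixed critical points. Multiple critical points and coinciding critical values are allowed, and need no separate treatment.
\end{rem}

\begin{mthm}\label{mthm2}
Suppose that each of the monic postcritically finite cubic polynomials $f$ and $g$ fixes a finite critical point. Then every obstruction for the formal mating $f\uplus g$ contains a Levy cycle.
\end{mthm}

\section{Proof of Main Theorem \ref{mthm}}

Let $F$ be a cubic Thurston map with distinct fixed critical points $a$ and $b$, and let $\Gamma$ be an irreducible obstruction. Note that $a,b\in P$.

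We think of $a$ as the point at infinity. The \emph{inside} $D_\gamma$ of a curve $\gamma$ is the component of $\Sigma\setminus\gamma$ which does not contain $a$. Disjoint curves have nested or disjoint insides. The set $P_\gamma=P\cap D_\gamma$ depends only on the homotopy class of $\gamma$. We call $\gamma$ \emph{separating} if it separates $a$ from $b$, that is, if $b\in P_\gamma$. A curve of $\Gamma$ is \emph{innermost} if no curve of $\Gamma$ lies inside it.

Exactly one of the following holds. The first two names are borrowed from \cite{Sharland1}, where the cases are defined differently.
\begin{itemize}
 \item \emph{(Quadratic-like case).} No curve of $\Gamma$ is separating, and for some innermost $\gamma$ the set $F^{-1}(D_\gamma)$ has a component which is not a disk.
 \item \emph{(Newton-like case).} Some curve of $\Gamma$ is separating.
 \item \emph{(Polynomial-like case).} No curve of $\Gamma$ is separating, and for every innermost $\gamma$ all components of $F^{-1}(D_\gamma)$ are disks.
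\end{itemize}
We show that these lead to conditions (a), (b) and (c) of Lemma~\ref{l:graph} respectively.

\subsection{Quadratic-like case}\label{s:quad}

\begin{prop}\label{p:quad}
In the quadratic-like case, every lift of every curve of $\Gamma$ has degree $1$.
\end{prop}

\begin{proof}
Let $\gamma$ be innermost and let $V$ be a non-disk component of $F^{-1}(D_\gamma)$. The fixed points $a$ and $b$ are not in $D_\gamma$, so they are not in $V$. Hence $V$ contains at most two of the four critical points of $F$, counted with multiplicity. Since $k\geq r\geq2$ in \eqref{e:RH}, we get $k=r=2$, and $V$ contains every critical point other than $a$ and $b$. So both boundary curves of $V$ have degree $1$. Any other component of $F^{-1}(D_\gamma)$ has no critical point, and so has $k=r=1$. Thus all lifts of $\gamma$ have degree $1$, and all critical values lie in $D_\gamma\cup\{a,b\}$.

Let $\delta$ be another curve of $\Gamma$. As $\gamma$ is innermost, $D_\delta\setminus\overline{D_\gamma}$ is either a disk bounded by $\delta$ or an annulus bounded by $\delta$ and $\gamma$. It contains no critical value, because $a,b\notin D_\delta$. So in the complement of the critical values, $\delta$ is homotopic to a point or to $\gamma$. By homotopy lifting, all lifts of $\delta$ have degree $1$.
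\end{proof}

\subsection{Newton-like case}

The next lemma is the only place where we use the fact that $a$ and $b$ are critical, apart from the count just made. It applies to all curves, whether or not they belong to $\Gamma$.

\begin{lem}\label{l:arc}
A non-separating curve has no separating lift. A separating curve has at most one separating lift.
\end{lem}

\begin{proof}
Given a curve $\gamma$, put $m=1$ if it is separating and $m=0$ otherwise. Join $a$ to $b$ by a simple arc $\alpha$ which meets $\gamma$ in exactly $m$ points and whose interior avoids $P$. This arc has three lifts, each mapped homeomorphically onto $\alpha$. Since $a$ and $b$ are fixed and have local degree at least $2$, at least two of the lifts start at $a$ and at least two end at $b$. So some lift $\alpha'$ joins $a$ to $b$. Every separating lift of $\gamma$ must meet $\alpha'$. But the lifts of $\gamma$ are disjoint, and $\alpha'$ contains only $m$ points of $F^{-1}(\gamma)$.
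\end{proof}

\begin{prop}\label{p:Newton}
In the Newton-like case, no two arrows have the same source.
\end{prop}

\begin{proof}
By Lemma~\ref{l:arc}, no arrow leaves the set of non-separating curves of $\Gamma$. This set is not all of $\Gamma$, so by irreducibility it is empty. Every arrow is therefore a separating lift of its source, and by Lemma~\ref{l:arc} a curve has at most one such lift.
\end{proof}

\subsection{Polynomial-like case}\label{s:poly}

\begin{prop}\label{p:poly}
In the polynomial-like case, no two arrows have the same target.
\end{prop}

\begin{proof}
Recall that arrows are lifts of curves of $\Gamma$, so distinct arrows are disjoint curves. Let $\gamma'$ be an arrow whose source $\gamma$ is innermost. It bounds a component of $F^{-1}(D_\gamma)$. This component is a disk which misses the fixed point $a$, so it is $D_{\gamma'}$. Thus $F(D_{\gamma'})=D_\gamma$, and since $\gamma$ is innermost,
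\begin{equation}\label{e:empty}
 \text{no arrow lies inside } \gamma'.
\end{equation}

We claim that the target $\delta$ of $\gamma'$ is innermost. Otherwise some $\varepsilon\in\Gamma$ lies inside $\delta$. As these two curves are not homotopic, the annulus between them meets $P$. An arrow $\varepsilon'$ with target $\varepsilon$ then satisfies
\[
 \emptyset\neq P_{\varepsilon'}=P_\varepsilon\subsetneq P_\delta=P_{\gamma'} .
\]
So $\varepsilon'$ lies inside $\gamma'$, contrary to \eqref{e:empty}.

Hence no arrow leaves the non-empty set of innermost curves. By irreducibility all curves of $\Gamma$ are innermost, and \eqref{e:empty} holds for every arrow $\gamma'$. Distinct arrows therefore have disjoint insides. They cannot share a target $\delta$, since both insides would then contain the non-empty set $P_\delta$.
\end{proof}

\subsection{Proof of Main Theorem \ref{mthm}}

\begin{proof}[Proof of Main Theorem~\ref{mthm}]
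By Propositions~\ref{p:quad}, \ref{p:Newton} and \ref{p:poly}, one of the conditions of Lemma~\ref{l:graph} holds. So $\Gamma$ contains a Levy cycle.
\end{proof}

\begin{rem}
The degree of $F$ entered in two ways only. The local degrees at $a$ and $b$ add up to more than $\deg F$, and there are at most two other critical points, counted with multiplicity. The same proof therefore works in any degree $d\geq3$ for a Thurston map with two fixed critical points, each of local degree at least $d-1$.
\end{rem}

\subsection{Matings and the Proof of Main Theorem \ref{mthm2}}

Let $f$ and $g$ be monic cubic polynomials. Close up the dynamical plane of each by a circle of angles $t\in\mathbb{R}/\mathbb{Z}$ at infinity, on which the polynomial acts by $t\mapsto3t$. Gluing the angle $t$ of one disk to the angle $-t$ of the other gives a sphere. The \emph{formal mating} $f\uplus g$ is the branched covering of this sphere which equals $f$ on the first disk and $g$ on the second.

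\begin{proof}[Proof of Main Theorem~\ref{mthm2}]
The map $F=f\uplus g$ is a cubic Thurston map with a fixed critical point in each hemisphere. Let $\Gamma$ be an obstruction. Order its curves so that $F_\Gamma$ is block triangular, with each diagonal block irreducible or zero. Some diagonal block has spectral radius $\lambda(\Gamma)\geq1$. Its curves form an irreducible obstruction, which contains a Levy cycle by Main Theorem~\ref{mthm}.
\end{proof}

\appendix

\section{Examples of Obstructions}

The examples below are not needed for the proof. They show that all three cases occur. Examples built from matings can be found in the appendix of \cite{Sharland1}.

\begin{ex}[Quadratic-like and Newton-like cases]
Start from the identity map of $\Sigma$ and blow up two disjoint arcs $I$ and $J$, as in \cite{PilgrimTan}. That is, slit the sphere along each arc and insert a disk whose interior is mapped homeomorphically onto the complement of that arc. This gives a cubic map $F$ which is the identity outside small neighbourhoods of the arcs. Its critical points are the four endpoints, and they are fixed. A curve $\gamma$ separating the two neighbourhoods forms a Levy cycle. If $a$ and $b$ are the endpoints of $I$, then $F^{-1}(D_\gamma)$ has an annular component and we are in the quadratic-like case. If instead $a\in I$ and $b\in J$, we are in the Newton-like case.
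\end{ex}

\begin{ex}[Polynomial-like case]
The polynomial $p(z)=z^2(3-2z)$ fixes its critical points $0$, $1$ and $\infty$, and $p(-1/2)=1$. Let $U$ be a small round disk which contains $-1/2$ but is not centred there, and let $\rho$ be the half-turn of $\overline U$. Choose an orientation-preserving homeomorphism $h$ of the sphere which fixes $0$ and $\infty$ and satisfies $h\circ p=\rho$ on $\overline U$. Then $F=h\circ p$ has postcritical set $\{0,\infty,-1/2,\rho(-1/2)\}$, and $\{\partial U\}$ is a Levy cycle. The set $F^{-1}(U)=p^{-1}(p(U))$ consists of two disks, so with $a=\infty$ and $b=0$ we are in the polynomial-like case.
\end{ex}

\end{document}
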